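\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\EExt}{\mathcal{E}\!\mathit{xt}}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Fit}{Fit}

\title[Pairs of Matrices and Rational Curves in Grassmannians]
{Pairs of Matrices and Shao's Compactification of the Space of Rational Curves in Grassmannians}
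\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Shao's theorem that an iterated blowup of a Quot scheme is a nonsingular compactification, with simple normal crossing boundary, of the space of maps from $\PP^1$ to a Grassmannian. Up to smooth morphisms, the Quot scheme is an affine space of pairs of matrices. One blowup and one step of Gaussian elimination reduce the size of the matrices by one.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\Bbbk$ of any characteristic, an $n$-dimensional vector space $V$ over $\Bbbk$, and integers $0<k<n$ and $d\geq 1$. Put $p:=n-k$. Let $Q_d$ be the Quot scheme of quotients of rank $p$ and degree $d$ of the trivial bundle $V_{\PP^1}$. It is projective, and the locally free quotients form an open subscheme $\mathring Q_d$, which is the space $\Mor_d(\PP^1,\Gr(k,V))$ of parametrized rational curves of degree $d$ in the Grassmannian of $k$-planes in $V$. The boundary is filtered by determinantal subschemes
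\[
Z_{d,0}\subset Z_{d,1}\subset\cdots\subset Z_{d,d-1},
\]
where $Z_{d,r}$ is supported on the quotients with torsion of length at least $d-r$. Their equations are recalled in \S\ref{sec:quot}.

Shao \cite{Shao} blows up these subschemes in increasing order. Put $Q_d^{-1}:=Q_d$ and $Z_{d,l}^{-1}:=Z_{d,l}$. At step $r=0,\dots,d-1$ one forms the blowup $Q_d^r\to Q_d^{r-1}$ with center $Z_{d,r}^{r-1}$. Its exceptional divisor is called $Z_{d,r}^r$, and for $l\neq r$ the proper transform of $Z_{d,l}^{r-1}$ is called $Z_{d,l}^r$. A tilde denotes the last stage, so $\wt Q_d=Q_d^{d-1}$ and $\wt Z_{d,r}=Z_{d,r}^{d-1}$. The purpose of this paper is to give a simple proof of the main theorem of \cite{Shao}.

\begin{thm}[Shao]\label{main}
The scheme $\wt Q_d$ contains $\mathring Q_d$ as a dense open subscheme, and the following hold.
\begin{enumerate}
\item $\wt Q_d$ is nonsingular, irreducible and projective.
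\item $\wt Z_{d,0},\dots,\wt Z_{d,d-1}$ are nonsingular irreducible divisors that meet transversally, and their union is $\wt Q_d\setminus\mathring Q_d$. In particular, the boundary is a simple normal crossing divisor.
\end{enumerate}
\end{thm}

The case $k=1$, in characteristic zero, is due to Hu, Lin and Shao \cite{HLS}. Building on the theorem, Hu and Shao \cite{HS} later described the points of $\wt Q_d$ as complete quotients. The proofs in \cite{HLS,Shao} embed the blowups into Vainsencher's spaces of complete collineations \cite{Vain} and identify each center globally, in \cite{Shao} with a relative Quot scheme over $\wt Q_r$. Our proof needs neither the embeddings nor a global description of the centers, and it assumes no result from these papers.

We combine three known ideas. The first is the presentation of $Q_d$ by matrix pencils, due to Str{\o}mme \cite{Str}. Its relation to linear control systems was developed by Lomadze \cite{Lom} and by Ravi and Rosenthal \cite{RR}; see also \cite{Bad}. The second is the usual chart computation for generic determinantal varieties, in which one blows up the zero matrix and eliminates with a pivot; see \cite{Vain}, \cite[\S3]{Sta} and \cite{Sch} for that resolution. The third is the deflation step of the staircase algorithm in control theory \cite{VD}. What we add is the observation that blowing up and then deflating turns a generic pair of matrices of sizes $d\times d$ and $d\times p$ into a generic pair of sizes $(d-1)\times(d-1)$ and $(d-1)\times p$, and that this recursion computes exactly the blowups above.

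The paper is arranged as follows. In \S\ref{sec:prelim} we list the textbook facts that we use. In \S\ref{sec:quot} we express the ideals of the $Z_{d,r}$ as Fitting ideals. In \S\ref{sec:pairs} we show that, up to smooth morphisms, $Q_d$ is the space of pairs $(A,B)$ and $Z_{d,r}$ is the locus where $(B\mid AB\mid A^2B\mid\cdots)$ has rank at most $r$. In \S\ref{sec:blowups} we carry out the induction and deduce Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

All schemes are of finite type over $\Bbbk$. We write $\pi\colon\PP^1_S\to S$ for the projection, $\bar f:=\mathrm{id}_{\PP^1}\times f$ for a morphism $f$, and $F_s$ for the restriction of a sheaf $F$ on $\PP^1_S$ to the fiber over $s\in S$.

\emph{Flat families.} Let $F$ be coherent on $\PP^1_S$ and flat over $S$. If $H^1(F_s)=0$ for all $s$, then $\pi_*F$ is locally free and commutes with base change \cite[III.12.11]{Har}. By the local criterion for flatness, a homomorphism of locally free sheaves on $\PP^1_S$ that is injective on each fiber of $\pi$ is injective, and its cokernel is flat over $S$.

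\emph{Fitting ideals} \cite[\S20.2]{Eis}. If a module $M$ is the cokernel of a matrix with $e$ rows, then $\Fit_{e-j}M$ is the ideal generated by the $j\times j$ minors of that matrix (the unit ideal for $j=0$). The ideal $\Fit_iM$ depends only on $M$ and commutes with base change. It vanishes at the points where the fiber of $M$ has dimension greater than $i$.

\emph{Blowups.} The exceptional divisor of a blowup is the scheme-theoretic preimage of the center. If it has local equation $t$, and the preimage of a closed subscheme $W$ has ideal $J$, then the proper transform of $W$ has ideal $\bigcup_i(J:t^i)$. The procedure of the introduction applies to any scheme with a finite ordered list of closed subschemes. We call the result the \emph{tower} of the list, and we use superscripts and tildes as before. Rees algebras and ideal quotients commute with flat base change. Hence \emph{towers commute with flat base change}.

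\emph{Transversality.} Consider the following condition on closed subschemes $D_0,\dots,D_{d-1}$ of $S$: the scheme $S$ is nonsingular, and the scheme-theoretic intersection of any $j$ of the $D_r$ is empty or nonsingular of pure codimension $j$. It says that the $D_r$ are nonsingular divisors, possibly empty, meeting transversally in a nonsingular scheme. The condition is local on $S$, is preserved by smooth pullback, and can be checked after pullback by a smooth surjection.

\section{The Quot scheme and its boundary}\label{sec:quot}

On $\PP^1_{Q_d}$ there is a universal sequence
\[
0\to\cE\to V_{\PP^1_{Q_d}}\to\cF\to0,
\]
with $\cF$ flat over $Q_d$ and $\cE$ locally free of rank $k$ and relative degree $-d$. As in \cite{Shao}, the subscheme $Z_{d,r}$ is defined by the vanishing of the minors of size $k(m+1)+r+1$ of
\[
\rho_m\colon\pi_*\big(V^\vee_{\PP^1_{Q_d}}(m)\big)\to\pi_*\big(\cE^\vee(m)\big),\qquad m\gg0.
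\]

Put $\cT:=\Coker(V^\vee_{\PP^1_{Q_d}}\to\cE^\vee)$. For any $f\colon S\to Q_d$, the universal sequence pulls back to a locally free resolution of $\bar f^*\cF$. Therefore
\begin{equation}\label{ext}
\bar f^*\cT=\EExt^1(\bar f^*\cF,\cO).
\end{equation}
In particular, $\cT_q$ has the same finite support and the same length as the torsion of $\cF_q$. For $a\in\PP^1(\Bbbk)$, consider the open set
\[
U_a:=\{q\in Q_d\mid(a,q)\notin\Supp\cT\}=\{q\in Q_d\mid\cF_q\text{ is locally free at }a\}.
\]
A given point $q$ lies in $U_a$ for all but finitely many $a$. So \emph{any two points of $Q_d$ lie in a common $U_a$}.

The following description of $Z_{d,r}$ by a Fitting ideal also appears in \cite[\S3]{Shao}.

\begin{lemma}\label{fitting}
The ideal of $Z_{d,r}$ is $\Fit_{d-r-1}(\pi_*\cT)$, and its points are the $q$ for which the torsion of $\cF_q$ has length at least $d-r$. As sets,
\[
\varnothing\neq Z_{d,0}\subsetneq Z_{d,1}\subsetneq\cdots\subsetneq Z_{d,d-1}=Q_d\setminus\mathring Q_d.
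\]
\end{lemma}

\begin{proof}
By Serre vanishing, for $m\gg0$ the target of $\rho_m$ is locally free of rank $k(m+1)+d$ and $\Coker\rho_m=\pi_*(\cT(m))$. So the ideal of $Z_{d,r}$ is $\Fit_{d-r-1}\pi_*(\cT(m))$. Over $U_a$, the sheaf $\cT$ is supported in $(\PP^1\setminus\{a\})\times U_a$, which is affine over $U_a$ and on which $\cO(1)$ is trivial. Hence $\pi_*(\cT(m))$ is locally isomorphic to $\pi_*\cT$, and $\pi_*\cT$ commutes with arbitrary base change. Its fiber at $q$ is thus $H^0(\cT_q)$, which proves the first sentence.

For $0\leq r\leq d-1$, map $\cO(-d)$ to $\cO^2$ by $(x^d,x^{d-r}y^r)$, where $x,y$ are homogeneous coordinates. The cokernel of $\cO(-d)\oplus\cO^{k-1}\to\cO^2\oplus\cO^{k-1}\subset V_{\PP^1}$ is a point of $Q_d$ with torsion of length exactly $d-r$. This proves the rest.
\end{proof}

\section{The boundary in terms of pairs of matrices}\label{sec:pairs}

Let $A$ be a $d\times d$ matrix and $B$ a $d\times p$ matrix over a commutative ring $R$. We regard
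\[
M(A,B):=\Coker\big((zI-A\mid B)\colon R[z]^{d+p}\to R[z]^d\big)
\]
as an $R$-module, and put
\[
J_r(A,B):=\Fit_{d-r-1}M(A,B)\subset R,\qquad -1\leq r\leq d-1.
\]
The cokernel of $zI-A$ is $R^d$, with $z$ acting as $A$. By the Cayley--Hamilton theorem, $M(A,B)$ is therefore the cokernel of the Kalman matrix
\begin{equation}\label{kalman}
(B\mid AB\mid\cdots\mid A^{d-1}B)\colon R^{dp}\to R^d,
\end{equation}
and $J_r(A,B)$ is generated by its minors of size $r+1$. Thus $J_{-1}(A,B)=R$, and $J_0(A,B)$ is generated by the entries of $B$. We also allow the empty pair, with $d=0$, for which $M=0$ and $J_{-1}=R$.

\begin{lemma}\label{identities}
Let $0\leq r\leq d-1$.
\begin{enumerate}
\item $J_r(gAg^{-1},gBh^{-1})=J_r(A,B)$ for $g\in\GL_d(R)$ and $h\in\GL_p(R)$.
\item $J_r(A,tB)=t^{r+1}J_r(A,B)$ for $t\in R$.
\item Suppose that, with upper left blocks of size $1\times1$,
\[
A=\begin{pmatrix}\alpha&u\\ v&A'\end{pmatrix},\qquad
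B=\begin{pmatrix}1&w\\ 0&B''\end{pmatrix}.
\]
Then $J_r(A,B)=J_{r-1}(A',B')$, where $B'$ is the $(d-1)\times p$ matrix $(v\mid B'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $g$ induces an isomorphism between the two modules. In (2), the matrix \eqref{kalman} is multiplied by $t$. In (3), the first column of $B$ is a relation that kills the first generator of $R[z]^d$. Deleting this column and the first row from $(zI-A\mid B)$ leaves $(-v\mid zI-A'\mid B'')$. Hence $M(A,B)\simeq M(A',B')$, and both ideals in (3) are $\Fit_{d-r-1}$ of this module.
\end{proof}

Let $X_d$ be the affine space of all pairs $(A,B)$ over $\Bbbk$, and let $Y_{d,r}\subset X_d$ be the subscheme defined by the ideal $J_r$ of the universal pair.

\begin{prop}\label{chart}
For each $a\in\PP^1(\Bbbk)$ there are an open subscheme $P$ of $X_d\times\Hom(V,\Bbbk^{d+p})$ and a smooth surjection $f\colon P\to U_a$ such that, for every $r$, the subschemes $Z_{d,r}$ and $Y_{d,r}$ have the same scheme-theoretic preimage in $P$.
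\end{prop}

\begin{proof}
Choose homogeneous coordinates with $a=\{y=0\}$. Put $z=x/y$, and trivialize $\cO(1)$ at $a$ by $x$. A point $(A,B)\in X_d(S)$ gives a homomorphism on $\PP^1_S$,
\[
\phi_{A,B}:=(xI-yA\mid yB)^{\mathsf T}\colon\cO(-1)^d\to\cO^{d+p}.
\]
This is a bijection from $X_d(S)$ to the set of homomorphisms that restrict on $\{a\}\times S$ to the inclusion of the first $d$ summands. Such a homomorphism is injective on each fiber of $\pi$. So it is injective, and its cokernel is flat over $S$, with fibers of rank $p$ and degree $d$ that are locally free at $a$. Let $P$ be the open set of triples $(A,B,C)$ for which the composite
\[
V_{\PP^1}\xrightarrow{\ C\ }\cO^{d+p}\to\Coker\phi_{A,B}
\]
is surjective. This family of quotients defines $f\colon P\to U_a$.

We show that $f$ is a frame bundle. Each $\cF_q$ is a quotient of a trivial bundle, so $H^1(\cF_q)=0$ and $h^0(\cF_q)=d+p$. Thus, over $U_a$, the sheaf $\cH:=\pi_*\cF$ is locally free of rank $d+p$. The evaluation map $\pi^*\cH\to\cF$ is surjective, and its kernel $\cN$ is flat over $U_a$. Each $\cN_q$ is a bundle of rank $d$ with $H^0=H^1=0$, hence is isomorphic to $\cO(-1)^d$. So $\cK:=\pi_*(\cN(1))$ is locally free of rank $d$, and $\cN=(\pi^*\cK)(-1)$. We obtain an exact sequence, compatible with base change,
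\begin{equation}\label{resolution}
0\to(\pi^*\cK)(-1)\to\pi^*\cH\to\cF\to0.
\end{equation}
Since each $\cF_q$ is locally free at $a$, restriction to $\{a\}\times U_a$ makes $\cK$ a subbundle of $\cH$. Let $P'\to U_a$ be the bundle of those bases of $\cH$ whose first $d$ members form a basis of $\cK$. It is Zariski locally trivial with fiber the stabilizer of $\Bbbk^d$ in $\GL_{d+p}$, so it is smooth and surjective.

An $S$-point of $P'$ is a quotient $V_{\PP^1_S}\surj F$ in $U_a(S)$ together with such a basis. In this basis the first map of \eqref{resolution} is $\phi_{A,B}$ for a unique $(A,B)$, and $V\otimes\cO_S\to\pi_*F$ is a matrix $C$. This gives a point of $P(S)$. Conversely, let $(A,B,C)\in P(S)$ and $F=\Coker\phi_{A,B}$. As $\pi_*\cO(-1)=R^1\pi_*\cO(-1)=0$, the map $\cO_S^{d+p}\to\pi_*F$ is an isomorphism. It identifies the presentation $\phi_{A,B}$ with the pullback of \eqref{resolution}, so the standard basis gives a point of $P'(S)$. The two constructions are mutually inverse. Hence $P\simeq P'$ over $U_a$, and $f$ is smooth and surjective.

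Finally, we compute \eqref{ext} using the resolution $\phi_{A,B}$:
\[
\bar f^*\cT=\Coker\big((xI-yA\mid yB)\colon\cO^{d+p}\to\cO(1)^d\big).
\]
This sheaf is supported in $\{y\neq0\}$, where it is the cokernel of $(zI-A\mid B)$. Therefore $f^*\pi_*\cT=\pi_*\bar f^*\cT\simeq M(A,B)$. Taking Fitting ideals and using Lemma \ref{fitting} gives the equality of the preimages.
\end{proof}

\section{Successive blowups and the main theorem}\label{sec:blowups}

We first describe the tower of $Y_{d,0},\dots,Y_{d,d-1}\subset X_d$. The integer $p\geq1$ stays fixed while $d$ varies.

\begin{prop}\label{model}
For every $d\geq0$ the following hold.
\begin{enumerate}
\item Each center $Y_{d,r}^{r-1}$ is nonsingular of codimension $p(d-r)$. In particular, $\wt X_d$ is irreducible and maps onto $X_d$.
\item $\wt X_d$ is covered by open affine spaces, each having distinct coordinate functions $t_0,\dots,t_{d-1}$ such that $\wt Y_{d,r}$ has ideal $(t_r)$ and the preimage of $Y_{d,r}$ has ideal $(t_0^{r+1}t_1^{r}\cdots t_r)$.
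\item Each $\wt Y_{d,r}$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d$. The space $X_0$ is a point, so let $d\geq1$. The first center $Y_{d,0}$ is the linear subspace $\{B=0\}$, of codimension $pd$. Let $\Omega\subset X_d^0$ be the standard chart of its blowup in which the exceptional divisor is defined by the $(1,1)$ entry $t$ of $B$. On $\Omega$ we have $B=tB_1$, where the $(1,1)$ entry of $B_1$ is $1$. The chart $\Omega$ is an affine space whose coordinates are $t$, the entries of $A$, and the other entries of $B_1$.

Let $\binom{1}{c}$ be the first column of $B_1$, and put $g=\left(\begin{smallmatrix}1&0\\ c&I\end{smallmatrix}\right)$. We can write uniquely
\[
A=g\begin{pmatrix}\alpha&u\\ v&A'\end{pmatrix}g^{-1},\qquad
B_1=g\begin{pmatrix}1&w\\ 0&B''\end{pmatrix}.
\]
Put $B'=(v\mid B'')$. Since $g$ and $g^{-1}$ are polynomial in $c$, this is a change of coordinates on $\Omega$:
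\[
\big((A',B'),\ t,\ (c,\alpha,u,w)\big)\colon\ \Omega\xrightarrow{\ \sim\ }X_{d-1}\times\Aff^1\times\Aff^N,\qquad N=2d+p-2.
\]
The three parts of Lemma \ref{identities} give
\begin{equation}\label{key}
J_r(A,B)=t^{r+1}J_{r-1}(A',B')\quad\text{on }\Omega,\qquad 0\leq r\leq d-1.
\end{equation}
The variable $t$ does not occur in $(A',B')$, so it is a nonzerodivisor modulo $J_{r-1}(A',B')$. For $r\geq1$, the proper transform of $Y_{d,r}$ therefore has ideal $J_{r-1}(A',B')$ on $\Omega$. Thus, as schemes,
\[
Y_{d,0}^0\cap\Omega=X_{d-1}\times\{0\}\times\Aff^N,\qquad
Y_{d,r}^0\cap\Omega=Y_{d-1,r-1}\times\Aff^1\times\Aff^N\quad(r\geq1).
\]

By flat base change, the remaining $d-1$ blowups over $\Omega$ are those of the tower of $X_{d-1}$, multiplied by $\Aff^1\times\Aff^N$. Their exceptional divisors come from the first factor, so at each step the proper transform of $\{t=0\}$ is again $\{t=0\}$. If $\wt\Omega\subset\wt X_d$ denotes the preimage of $\Omega$, we conclude that
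\begin{equation}\label{product}
\begin{aligned}
\wt\Omega&=\wt X_{d-1}\times\Aff^1\times\Aff^N,\\
\wt Y_{d,0}\cap\wt\Omega&=\wt X_{d-1}\times\{0\}\times\Aff^N,\\
\wt Y_{d,r}\cap\wt\Omega&=\wt Y_{d-1,r-1}\times\Aff^1\times\Aff^N\qquad(r\geq1).
\end{aligned}
\end{equation}
The induction hypothesis and \eqref{key} now give the assertion on the centers and assertion (2) over $\Omega$. Here $t_0=t$, and $t_1,\dots,t_{d-1}$ are the distinguished coordinates of a chart of $\wt X_{d-1}$, with indices raised by one.

The group $G=\GL_d\times\GL_p$ acts on $X_d$ and preserves each subscheme $Y_{d,r}$, by Lemma \ref{identities}(1). So the action lifts to the tower. Permutation matrices carry $\Omega$ to all the other standard charts of $X_d^0$, which proves (1) and (2) everywhere. It also shows that $\wt Y_{d,r}$ is the image of $G\times(\wt Y_{d,r}\cap\wt\Omega)$ under the action. This product is irreducible by \eqref{product} and induction, which proves (3).
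\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b\colon\wt Q_d\to Q_d$ be the composite of the blowups. It is a projective morphism, so $\wt Q_d$ is projective. It is an isomorphism over $\mathring Q_d$, because every center lies over $Z_{d,d-1}$.

Fix $a\in\PP^1(\Bbbk)$ and take $P$ as in Proposition \ref{chart}. The morphisms from $P$ to $Q_d$ and to $X_d$ are both flat, and they induce the same list of subschemes of $P$. The last stage of its tower is therefore
\[
\wt P=P\times_{Q_d}\wt Q_d=P\times_{X_d}\wt X_d,
\]
and $\wt Z_{d,r}$ and $\wt Y_{d,r}$ have the same preimage in $\wt P$. So $\wt P$ is an open subscheme of $\wt X_d\times\Hom(V,\Bbbk^{d+p})$, and $\wt P\to b^{-1}(U_a)$ is a smooth surjection. As the $U_a$ cover $Q_d$, Proposition \ref{model} has the following consequences.

By part (2), $\wt Q_d$ is nonsingular, the $\wt Z_{d,r}$ are nonsingular divisors meeting transversally, and
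\[
b^{-1}(Z_{d,r})=(r+1)\wt Z_{d,0}+r\wt Z_{d,1}+\cdots+\wt Z_{d,r}.
\]
The case $r=d-1$ shows that $\wt Q_d\setminus\mathring Q_d$ is the union of the $\wt Z_{d,r}$. In particular, $\mathring Q_d$ is dense. By part (1), $\wt P\to P$ is surjective, and hence so is $b$. The displayed formula and the strict inclusions of Lemma \ref{fitting} then show that no $\wt Z_{d,r}$ is empty.

It remains to prove irreducibility. Let $W$ be $\wt Q_d$ or one of the $\wt Z_{d,r}$. By parts (1) and (3), the preimage of $W$ in $\wt P$ is open in an irreducible variety. So $W\cap b^{-1}(U_a)$ is irreducible or empty for every $a$. Any two points of $W$ lie in a common $b^{-1}(U_a)$, so $W$ is connected. Being nonsingular and nonempty, it is irreducible.
\end{proof}

\end{document}
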